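\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=({\arabic*})}

\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{exmp}[defn]{Example}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prob}{Problem}[section]

\newtheorem{innerthm}{Theorem}
\newenvironment{mthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{mcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

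\begin{document}
\title{Shadowing and Generalized Hyperbolicity in $L^p$ Spaces: the General Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D'Aniello, Darji and Maiuriello proved that shadowing and generalized hyperbolicity are equivalent for invertible composition operators on $L^p(X)$ which are dissipative and of bounded distortion. We prove the equivalence for every bounded weighted composition operator on $L^p(X)$, $1\le p\le\infty$, with no assumption on dissipativity, distortion or invertibility. For composition operators and $p<\infty$, we characterize shadowing by one inequality between measures of sets, which does not involve $p$. Our main tool identifies the exact difference between the two notions on any complex Banach space: an operator with the shadowing property is generalized hyperbolic if and only if its unimodular eigenspaces are complemented and form a trivial bundle over the circle. With it we determine the infinite dimensional $L^p$ spaces on which the two notions agree for all operators. They are $\ell^1$ and the Hilbert spaces, separable or not. We also show that pseudo-hyperbolicity does not imply generalized hyperbolicity.
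\end{abstract}

\tableofcontents

\section{Introduction}

A dynamical system has the shadowing property if every orbit computed with a small error at each step stays close to a true orbit. For operators on finite dimensional spaces, this is the same as hyperbolicity. Bernardes, Cirilo, Darji, Messaoudi and Pujals \cite{BCDMP} found that in infinite dimensions a weaker splitting is enough, and operators with such a splitting were named generalized hyperbolic in \cite{CGP}. For weighted shifts, shadowing and generalized hyperbolicity are equivalent by the work of Bernardes and Messaoudi \cite{BM}. D'Aniello, Darji and Maiuriello \cite{DDM} extended the equivalence to invertible composition operators on $L^p(X)$ induced by dissipative systems of bounded distortion. They asked whether bounded distortion can be dropped, what happens for conservative systems, and whether the equivalence holds for all operators \cite[Problems 5.0.1--5.0.3]{DDM}.

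Recent work has concentrated on the last question. Dragi\v{c}evi\'c and Pituk \cite{DP} proved that $T$ has the shadowing property exactly when $\lambda-T$ is surjective for all $|\lambda|=1$. Pituk \cite{Pituk} and, independently, Messaoudi, Tofanin Neto, Saavedra and Tsokanos \cite{MNST} then constructed operators with the shadowing property which are not generalized hyperbolic. The examples of \cite{MNST} act on $\ell^p$, $1<p<\infty$, $p\ne2$. In both papers the obstruction is an uncomplemented eigenspace. Pituk also characterized generalized hyperbolicity by the existence of a right resolvent function. He deduced the equivalence on separable Hilbert spaces and left the nonseparable case open. Weaker splitting properties, among them pseudo-hyperbolicity, are studied in \cite{MNST,DP2}.

Less is known about composition operators. Bernardes, D'Aniello and Maiuriello \cite{BDM} showed that the formulas of \cite{DDM} no longer characterize shadowing when bounded distortion is dropped. Bernardes and Bonilla \cite{BB} gave sufficient conditions for shadowing of weighted composition operators on $L^p$, and Pinto \cite{Pinto} studied spaces of continuous functions. There is also an older literature on the one-sided invertibility of $\lambda-T$ for weighted composition operators; see Antonevich and Makowska \cite{AM} and Kitover \cite{Kit}. The splitting of $X$ in our Theorem RN is close in spirit to that work.

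In this article we remove all the hypotheses from the main theorem of \cite{DDM}. Theorem GH says that shadowing and generalized hyperbolicity are equivalent for every bounded weighted composition operator on $L^p(X)$, $1\le p\le\infty$. Theorem SC characterizes shadowing for all composition operators with $p<\infty$, and Theorem RN gives a pointwise test in the invertible case. In particular, dissipativity turns out to be a consequence of shadowing. This answers what remained of the first two problems of \cite{DDM}.

Theorem GH rests on a result about arbitrary operators. Theorem KB says that there are exactly two obstructions to generalized hyperbolicity for an operator with the shadowing property. One is the known one. The other is topological: the bundle of eigenspaces over the unit circle may be twisted. We show that twisting does occur, on $L^p[0,1]$. We also obtain the complete list of $L^p$ spaces on which the third problem of \cite{DDM} has a positive answer (Corollary LP), and we settle Pituk's question on nonseparable Hilbert spaces.

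Section~2 collects definitions and the results we quote. Section~3 contains the statements and three examples. The proofs are in Section~4, and Section~5 lists some questions.

\section{Definitions and Background Results}

Banach spaces are complex and operators are bounded and linear. We write $L(E,F)$ for the space of operators from $E$ to $F$ and $GL(E)$ for the group of invertible operators on $E$, both with the norm topology. The spectral radius of $T$ is $r(T)$, and $\T$ is the unit circle. When an operator $T$ is fixed, we put
\[K_\lambda=\ker(\lambda-T).\]

\subsection{Shadowing}

\begin{defn}
An operator $T$ on $\X$ has the {\em shadowing property} if for every $\epsilon>0$ there is $\delta>0$ such that, whenever $\|x_{n+1}-Tx_n\|\le\delta$ for all $n\ge0$, some $x\in\X$ satisfies $\|T^nx-x_n\|<\epsilon$ for all $n\ge0$.
\end{defn}

This is often called positive shadowing. For invertible operators it is equivalent to the two-sided property used in \cite{DDM}, by \cite[Theorem 1]{BP}. We shall use the following result without further mention.

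\begin{thm}[\cite{DP}: Theorems 2.2 and 2.4]
An operator $T$ has the shadowing property if and only if $\lambda-T$ is surjective for every $\lambda\in\T$.
\end{thm}

\subsection{Generalized Hyperbolicity}

\begin{defn}[\cite{BCDMP,CGP,BP}]\label{defGH}
An operator $T$ on $\X$ is {\em generalized hyperbolic} if $\X=M\oplus N$ with $M,N$ closed and
\begin{enumerate}
\item $T(M)\subseteq M$ and $r(T|_M)<1$;
\item $T|_N$ is an isomorphism onto a closed subspace containing $N$, and the operator $S=(T|_N)^{-1}|_N$ on $N$ satisfies $r(S)<1$.
\end{enumerate}
\end{defn}

For invertible $T$, condition (2) reads $T^{-1}(N)\subseteq N$ and $r(T^{-1}|_N)<1$. If in addition $T(M)=M$ and $T(N)=N$, then $T$ is {\em hyperbolic}. Every generalized hyperbolic operator has the shadowing property.

An invertible $T$ is {\em pseudo-hyperbolic} if there is an operator $P$, not necessarily a projection, such that $\|T^nP\|$ and $\|T^{-n}(I-P)\|$ decay exponentially. This holds if and only if $\lambda-T$ is right invertible for all $\lambda\in\T$ \cite[Proposition 3.7]{MNST}. Recall that a surjective operator is right invertible exactly when its kernel is complemented.

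\begin{defn}
The {\em kernel bundle} of $T$ is {\em trivial} if there are a Banach space $F$ and a continuous map $k:\T\to L(F,\X)$ such that each $k(\lambda)$ is an isomorphism of $F$ onto $K_\lambda$.
\end{defn}

\subsection{Composition Operators}

Throughout, $(X,\B,\mu)$ is a $\sigma$-finite measure space with $\mu(X)>0$. For $B\in\B$, we denote by $L^p(B)$ the subspace of functions in $L^p(X)$ vanishing outside $B$.

\begin{defn}
A {\em weighted composition operator} is a well-defined bounded operator on $L^p(X)$ of the form $T\varphi=w\cdot(\varphi\circ f)$, where $f:X\to X$ and $w:X\to\C$ are measurable. If $w=1$, we write $T=T_f$ and call it a {\em composition operator}.
\end{defn}

Being well defined includes that $\{w\ne0\}\cap f^{-1}(B)$ is null whenever $B$ is null. For $p<\infty$, the operator $T_f$ is bounded exactly when, for some $c>0$,
\begin{equation}\label{star}
\mu(f^{-1}(B))\le c\,\mu(B)\quad\text{for all }B\in\B.\tag{$\star$}
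\end{equation}

We speak of an {\em invertible system} when $p<\infty$, $T$ is invertible, $f$ is bijective, and $f$ and $f^{-1}$ are measurable and preserve null sets. In this case $T^n\varphi=w_n\cdot(\varphi\circ f^n)$ for all $n\in\Z$, with $w_n\neq0$ a.e., and $T^n$ maps $L^p(B)$ onto $L^p(f^{-n}(B))$. Let $\rho_n$ be the Radon--Nikodym derivative of $B\mapsto\mu(f^n(B))$ with respect to $\mu$, and let $J_n=(|w_n|^p\circ f^{-n})\,\rho_{-n}$. Then
\begin{equation}\label{J}
\|T^n\varphi\|_p^p=\int_X|\varphi|^pJ_n\,d\mu,\qquad J_n\cdot(J_{-n}\circ f^{-n})=1\ \text{ a.e.}\qquad(n\in\Z).
\end{equation}
The first identity is a change of variables. The second follows by applying the first twice to $\|T^{-n}T^n\varphi\|_p^p$. For $T=T_f$ we have $J_n=\rho_{-n}$.

\subsection{Dissipative Systems and Bounded Distortion}

Consider an invertible system. A set $W$ is {\em wandering} if the sets $f^k(W)$, $k\in\Z$, are pairwise disjoint. The Hopf decomposition splits $X$ into the orbit of a wandering set and a {\em conservative part}, which contains no wandering set of positive measure. If $B$ lies in the conservative part, then almost every point of $B$ returns to $B$ infinitely often, under $f$ and under $f^{-1}$; see \cite{Aar}. The map $f$ is {\em conservative} if its conservative part is $X$.

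As in \cite{DDM}, the system is {\em dissipative, generated by $W$}, if $W$ is wandering, $0<\mu(W)<\infty$ and $X=\bigcup_kf^k(W)$ up to a null set. It has {\em bounded distortion} on $W$ if there is $H\geq1$ such that $H^{-1}\le\rho_k\,\mu(W)/\mu(f^k(W))\le H$ a.e.\ on $W$, for all $k\in\Z$. Under these two hypotheses, Corollary GH of \cite{DDM} states that $T_f$ has the shadowing property if and only if it is generalized hyperbolic. Corollary SC of \cite{DDM} expresses this in terms of the sequence $\mu(f^k(W))$.

\subsection{Classical Banach Spaces}

Besides textbook facts, for which we refer to \cite{AK}, we need the following.

\begin{thm}\label{facts}
\leavevmode
\begin{enumerate}
\item For $1\le p<\infty$, every infinite dimensional complemented subspace of $\ell^p$ is isomorphic to $\ell^p$ \cite{Pel}, and $GL(\ell^p)$ is connected \cite{Neu}.
\item For $1\le q<\infty$, $q\ne2$, the space $\ell^q$ has an uncomplemented subspace isomorphic to $\ell^q$. See \cite{Ros} for $q>2$, \cite{BDGJN} for $1<q<2$, and \cite{Bou} for $q=1$.
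\item For $2<s<\infty$, every closed infinite dimensional subspace of $L^s$ contains a copy of $\ell^2$ or of $\ell^s$ \cite{KP}.
\end{enumerate}
\end{thm}

\section{Main Results and Examples}

\subsection{Shadowing Results}

We start with composition operators. In the first two theorems, $f$ need not be injective or surjective.

\begin{mthm}{GH}[Generalized Hyperbolic Characterization]
Let $T$ be a weighted composition operator on $L^p(X)$, $1\le p\le\infty$. Then $T$ has the shadowing property if and only if it is generalized hyperbolic.
\end{mthm}

\begin{mthm}{SC}[Shadowing Characterization]
Let $f:X\to X$ be a measurable map satisfying \eqref{star}, and let $1\le p<\infty$. The following are equivalent.
\begin{enumerate}
\item $T_f$ has the shadowing property on $L^p(X)$.
\item There are $n\in\N$ and $\theta<1$ such that for every $B\in\B$ there is $C\in\B$ with
\[\mu(C)+\mu\big(f^{-n}(B)\sd f^{-2n}(C)\big)\le\theta\,\mu(B).\]
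\end{enumerate}
In particular, the shadowing property of $T_f$ does not depend on $p\in[1,\infty)$.
\end{mthm}

The identity map shows that $\theta=1$ cannot be allowed. For invertible systems there is a pointwise test, and the splitting comes from a partition of $X$.

\begin{mthm}{RN}[Radon--Nikodym Test]
For the weighted composition operator $T$ of an invertible system, the following are equivalent.
\begin{enumerate}
\item $T$ has the shadowing property.
\item $\esssup_X\min\{J_n,J_{-n}\}<1$ for some $n\in\N$.
\item There is $A\in\B$ with $f^{-1}(A)\subseteq A$ such that $T$ is generalized hyperbolic with $M=L^p(A)$ and $N=L^p(X\setminus A)$.
\end{enumerate}
For $T=T_f$, condition (2) reads $\esssup_X\min\{\rho_n,\rho_{-n}\}<1$.
\end{mthm}

Complexification does not affect shadowing, so Theorems SC and RN also hold for real $L^p$ spaces.

\begin{mcor}{CS}[Conservative Systems]
Consider an invertible system whose operator $T$ has the shadowing property.
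\begin{enumerate}
\item If $f$ is conservative, then $T$ is hyperbolic.
\item If $T=T_f$, then the system is dissipative. Thus $T_f$ never has the shadowing property when $f$ is conservative, for instance when $f$ is a conservative odometer.
\end{enumerate}
\end{mcor}

We turn to arbitrary operators.

\begin{mthm}{KB}[Kernel Bundle]
For an operator $T$ on a Banach space $\X$, the following are equivalent.
\begin{enumerate}
\item $T$ is generalized hyperbolic.
\item There is a closed subspace $Y$ which is mapped bijectively onto $\X$ by $\lambda-T$, for every $\lambda\in\T$.
\item $T$ has the shadowing property, $K_\lambda$ is complemented for every $\lambda\in\T$, and the kernel bundle of $T$ is trivial.
\end{enumerate}
\end{mthm}

For invertible $T$, the equivalence of (1) and (2) is a reformulation of Pituk's right resolvent criterion \cite[Theorem C]{Pituk}. Right resolvents on Hilbert spaces were constructed earlier by Apostol and Clancey \cite{AC}. The new point is that the topological condition (3) is sufficient.

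\begin{mthm}{BS}[Banach Spaces]
Consider the following properties of a Banach space $\X$.
\begin{enumerate}[label=(\alph*)]
\item Every surjective operator on $\X$ is right invertible.
\item $GL(E)$ is connected for every complemented subspace $E$ of $\X$.
\end{enumerate}
If (a) and (b) hold, then every operator on $\X$ with the shadowing property is generalized hyperbolic. If (b) holds, then every pseudo-hyperbolic operator on $\X$ is generalized hyperbolic.

Conversely, let $\X$ be isomorphic to $\ell^p(\X)$ for some $1\le p\le\infty$. If (a) or (b) fails, then some invertible operator on $\X$ has the shadowing property and is not generalized hyperbolic. If (b) fails, this operator can be chosen pseudo-hyperbolic.
\end{mthm}

\begin{mcor}{LP}[$L^p$ Spaces]
On every Hilbert space, shadowing and generalized hyperbolicity are equivalent. If $1\le p\le\infty$ and $L^p(X)$ is infinite dimensional, then the following are equivalent.
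\begin{enumerate}
\item Every operator on $L^p(X)$ with the shadowing property is generalized hyperbolic.
\item The same is true for every invertible operator on $L^p(X)$.
\item Either $p=2$, or $p=1$ and $\mu$ is purely atomic.
\end{enumerate}
\end{mcor}

For invertible operators, the separable Hilbert case is due to Pituk \cite{Pituk}. The failure on $\ell^p$, $1<p<\infty$, $p\ne2$, is due to Messaoudi et al.\ \cite{MNST}, and the other negative cases use the same obstruction. The positive results for $\ell^1$ and for nonseparable Hilbert spaces are new. The next corollary shows that the second obstruction is really present.

\begin{mcor}{PH}[Pseudo-Hyperbolicity]
Let $1<p<\infty$, $p\ne2$. On $\ell^p$, every pseudo-hyperbolic operator is generalized hyperbolic. On $L^p[0,1]$, there is a pseudo-hyperbolic operator which is not generalized hyperbolic.
\end{mcor}

\subsection{Shadowing Examples}

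\begin{exmp}[Unbounded Distortion]\upshape
Let $X=\R\times[1,2]$, $f(x,y)=(x+1,y)$ and $d\mu=e^{-y|x|}\,dx\,dy$. Then $\rho_k(x,y)=e^{-y(|x+k|-|x|)}$, so $\min\{\rho_1,\rho_{-1}\}=e^{-y}\le e^{-1}$. By Theorem RN, $T_f$ is generalized hyperbolic. Bounded distortion fails on every generating set $W$, since it would force $\lim_{k\to\infty}\rho_k^{1/k}=e^{-y}$ to be constant a.e.\ on $W$.
\end{exmp}

For non-invertible operators, the splitting need not come from a partition of $X$.

\begin{exmp}[Non-Injective $f$]\upshape
Let $X=\Z\times\{0,1\}$, $\mu(\{(n,i)\})=2^{-|n|}$, $f(n,i)=(n+1,0)$ and $p<\infty$. On $\Z\times\{0\}$ we have an invertible system with $\min\{\rho_1,\rho_{-1}\}=1/2$. Hence, for $\lambda\in\T$ and $g\in L^p(X)$, the equation $\lambda\varphi-\varphi\circ f=g$ can be solved on that row. The equation then defines a $p$-summable $\varphi$ on the other row. So $T_f$ has the shadowing property, and it is generalized hyperbolic by Theorem GH.

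In any splitting, $N\ne\{0\}$ because $T_f1=1$. Also $N$ lies in the range of $T_f$, so $\varphi(n,0)=\varphi(n,1)$ for all $\varphi\in N$. Therefore $N$ is not of the form $L^p(B)$.
\end{exmp}

Our last example shows that Theorem GH does not extend to Orlicz spaces. It uses the classical way in which $L^r$ embeds in such spaces; compare \cite{JMST}.

\begin{exmp}[A Dilation on $L^p+L^q$]\label{orlicz}\upshape
Let $1<p<r<q<2$ and $\X=L^p(0,\infty)+L^q(0,\infty)$. This is the space of all $\varphi$ with $\int\Phi(|\varphi|)<\infty$, where $\Phi(s)=\min\{s^p,s^q\}$. Let $T\varphi(x)=2^{1/r}\varphi(2x)$. On $L^s$, the operator $T$ is $2^{1/r-1/s}$ times a surjective isometry. Hence, for $\lambda\in\T$, the operator $\lambda-T$ is invertible on $L^p$ and on $L^q$, and so it is surjective on $\X$. Thus $T$ has the shadowing property.

If $T\varphi=\varphi$, then
\[\int_0^\infty\Phi(|\varphi|)\,dx=\int_1^2\sum_{k\in\Z}2^k\,\Phi\big(2^{-k/r}|\varphi(x)|\big)\,dx.\]
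Splitting the sum where $2^k$ crosses $|\varphi(x)|^r$ gives two geometric series, and shows that the sum is comparable to $|\varphi(x)|^r$. By the closed graph theorem, $K_1$ is isomorphic to $L^r[1,2]$.

Suppose that $K_1$ is complemented, and let primes denote conjugate exponents. Then $\ell^{r'}$ embeds in $\X^*=L^{p'}\cap L^{q'}\subseteq L^{p'}\oplus L^{q'}$. So some infinite dimensional subspace of $\ell^{r'}$ embeds in $L^{p'}$ or in $L^{q'}$. This contradicts Theorem~\ref{facts}(3), as $\ell^{r'}$ contains none of $\ell^2$, $\ell^{p'}$, $\ell^{q'}$. By Theorem KB, $T$ is not generalized hyperbolic.
\end{exmp}

\section{Shadowing Proofs}

\subsection{Proof of Theorem KB}

\begin{proof}
$(1)\Rightarrow(2)$. Take $M,N,S$ as in Definition~\ref{defGH}. Since $TS=I_N$, the subspace $S(N)$ of $N$ is closed. Let $Y=M\oplus S(N)$. For $x\in M$ and $z\in N$,
\[(\lambda-T)(x+Sz)=(\lambda-T)x+(\lambda S-I)z.\]
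For $\lambda\in\T$, the operator $\lambda-T$ is invertible on $M$ and $\lambda S-I$ is invertible on $N$. This gives (2).

\medskip
$(2)\Rightarrow(3)$. Each $\lambda-T$ is surjective, so $T$ has the shadowing property. Let $R(\lambda):\X\to Y$ be the inverse of $(\lambda-T)|_Y$. Then $I-R(\lambda)(\lambda-T)$ is the projection onto $K_\lambda$ along $Y$, and it is continuous in $\lambda$. It induces the required isomorphisms $k(\lambda):\X/Y\to K_\lambda$.

\medskip
$(3)\Rightarrow(2)$. Let $k:\T\to L(F,\X)$ witness triviality. As $K_{\lambda_0}$ is complemented, $k(\lambda_0)$ has a left inverse $L'$. For $\lambda$ near $\lambda_0$, the operator $(L'k(\lambda))^{-1}L'$ is a left inverse of $k(\lambda)$. A partition of unity now gives a continuous $L:\T\to L(\X,F)$ with $L(\lambda)k(\lambda)=I_F$. By Fej\'er's theorem, there are $L_{-m},\dots,L_m\in L(\X,F)$ such that
\[\Big\|\sum_{|j|\le m}\lambda^jL_jk(\lambda)-I_F\Big\|<1\qquad\text{for all }\lambda\in\T.\]
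We remove the dependence on $\lambda$ by replacing powers of $\lambda$ with powers of $T$. Let
\[\Lambda=\sum_{|j|\le m}L_jT^{j+m}\in L(\X,F).\]
Since $Tk(\lambda)=\lambda k(\lambda)$, the operator $\Lambda k(\lambda)=\lambda^m\sum_j\lambda^jL_jk(\lambda)$ is invertible. So $\Lambda$ maps every $K_\lambda$ bijectively onto $F$, and $Y=\ker\Lambda$ is a common complement of all the $K_\lambda$. As $\lambda-T$ is surjective, it maps $Y$ bijectively onto $\X$.

\medskip
$(2)\Rightarrow(1)$. As in \cite{Pituk}, we use a Laurent expansion. The inverse $R(\lambda)$ of $(\lambda-T)|_Y$ exists and is holomorphic on an annulus around $\T$. Thus
\[R(\lambda)=\sum_{n\in\Z}\lambda^{-n-1}C_n,\qquad C_n\in L(\X,Y),\qquad\|C_n\|\le ct^{|n|},\]
for some $c>0$ and $0<t<1$. Comparing coefficients in $(\lambda-T)R(\lambda)=I$ gives $C_n-TC_{n-1}=\delta_{n0}I$. Put $P=C_0$ and $S=-C_{-1}$. Then $TS=I-P$, and $C_n=T^nP$ for $n\ge0$.

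We note a uniqueness property. If $(y_n)_{n\in\Z}$ is an absolutely summable sequence in $Y$ with $y_n-Ty_{n-1}=\delta_{n0}z$, then $y_n=C_nz$ for all $n$. Indeed, for $\lambda\in\T$, the vector $\sum_n\lambda^{-n-1}y_n\in Y$ is sent to $z$ by $\lambda-T$, so it equals $R(\lambda)z$.

Fix $x\in\X$ and $j\ge0$. Take $y_n=C_{n+j}x$ for $n\ge0$ and $y_n=0$ for $n<0$. Here $z=C_jx$, and the case $n=-1$ gives $SC_jx=0$. Next take $y_n=C_{n-1}x$ for $n<0$ and $y_n=0$ for $n\ge0$. Here $z=-TC_{-2}x=Sx$, so $C_0Sx=0$ and $C_nSx=C_{n-1}x$ for $n<0$. Altogether,
\[SP=0,\qquad STP=0,\qquad PS=0,\qquad S^n=-C_{-n}\quad(n\ge1).\]

It follows that $STS=S(I-P)=S$. Hence $ST$ is a projection with range $N=S(\X)$. Let $M$ be its kernel. For $x\in M$ we have $(I-P)Tx=TSTx=0$, that is, $Tx=PTx$. Therefore $ST(Tx)=STP(Tx)=0$, and $T^nx=C_{n-1}Tx$ for $n\geq1$. So $T(M)\subseteq M$ and $r(T|_M)\le t$.

For $z\in N$ we have $STz=z$, so $T|_N$ is an isomorphism onto a closed subspace. Also $Sz\in N$ and $TSz=z-Pz=z$. Hence $N\subseteq T(N)$, and $(T|_N)^{-1}|_N=S|_N$ has spectral radius at most $t$.
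\end{proof}

To check triviality, we transport $K_1$ once around the circle, as one does for any bundle over $\T$. We keep track of the operators commuting with $T$.

\begin{lem}\label{mono}
Let $T$ have the shadowing property, and let $\A$ be a set of operators commuting with $T$. Suppose that each $K_\lambda$, $\lambda\in\T$, is the range of a projection commuting with $\A$. Then there is $U\in GL(K_1)$, commuting with the restrictions to $K_1$ of the members of $\A$, with the following property: if $U$ can be joined to $I$ by a path in $GL(K_1)$, then $T$ is generalized hyperbolic.
\end{lem}

\begin{proof}
Fix $\lambda_0\in\T$ and let $\Pi$ be the given projection onto $K_{\lambda_0}$. The inverse $R_0$ of $(\lambda_0-T)|_{\ker\Pi}$ commutes with $\A$, since $\ker\Pi$ is invariant under $\A$. For $\lambda$ in an open arc around $\lambda_0$, the operator $G(\lambda)=I+(\lambda-\lambda_0)R_0$ is invertible, and $(\lambda_0-T)G(\lambda)=\lambda-T$. So $G(\lambda)$ maps $K_\lambda$ onto $K_{\lambda_0}$.

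Choose $0=s_0<\dots<s_m=2\pi$ so that each $\{e^{is}:s_j\le s\le s_{j+1}\}$ lies in one such arc, with corresponding function $G_j$. Let $\kappa(0)$ be the inclusion of $K_1$ in $\X$, and define successively
\[\kappa(s)=G_j(e^{is})^{-1}G_j(e^{is_j})\,\kappa(s_j),\qquad s_j\le s\le s_{j+1}.\]
Then $\kappa$ is continuous, and $\kappa(s)$ is an isomorphism of $K_1$ onto $K_{e^{is}}$ commuting with $\A$. Let $U=\kappa(2\pi)$. If $V:[0,2\pi]\to GL(K_1)$ is a path from $I$ to $U$, then $k(e^{is})=\kappa(s)V(s)^{-1}$ is well defined and continuous on $\T$. So the kernel bundle is trivial, and Theorem KB applies.
\end{proof}

\subsection{Proof of Theorem GH}

Let $T\varphi=w\cdot(\varphi\circ f)$ on $L^p(X)$, and consider the $\sigma$-algebra
\[\Sigma=\{B\in\B:\ \chi_B\circ f=\chi_B\text{ a.e.\ on }\{w\ne0\}\}.\]
A measurable $h:X\to\C$ is $\Sigma$-measurable if and only if $h\circ f=h$ a.e.\ on $\{w\ne0\}$. Let $\A$ be the set of operators of multiplication by bounded $\Sigma$-measurable functions. They commute with $T$. We write $\supp\varphi=\{\varphi\ne0\}$.

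\begin{lem}\label{cyclic}
For each $\lambda\in\T$ there is $\varphi\in K_\lambda$ such that $\supp\varphi\in\Sigma$ and
\[K_\lambda=\{h\varphi:\ h\text{ is $\Sigma$-measurable and }h\varphi\in L^p(X)\}.\]
\end{lem}

\begin{proof}
Let $\varphi,\psi\in K_\lambda$. Almost everywhere on $\{w\ne0\}$ we have $\varphi\circ f=\lambda\varphi/w$ and $\psi\circ f=\lambda\psi/w$. Hence $\supp\varphi\in\Sigma$, and the function equal to $\psi/\varphi$ on $\supp\varphi$ and to $0$ elsewhere is $\Sigma$-measurable. Conversely, if $h$ is $\Sigma$-measurable and $h\varphi\in L^p(X)$, then $T(h\varphi)=hT\varphi=\lambda h\varphi$.

It remains to find $\varphi\in K_\lambda$ whose support contains all the others, up to null sets. Take a finite measure equivalent to $\mu$. Choose a sequence $(\varphi_j)$ in the unit ball of $K_\lambda$ which maximizes the measure of $\bigcup_j\supp\varphi_j$. The sets $B_j=\supp\varphi_j\setminus\bigcup_{i<j}\supp\varphi_i$ belong to $\Sigma$, and $\varphi=\sum_j2^{-j}\chi_{B_j}\varphi_j$ is as required.
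\end{proof}

For $p<\infty$, the next lemma uses the classical form of a contractive projection on $L^p$; see \cite{Ando}.

\begin{lem}\label{proj}
For each $\lambda\in\T$, the space $K_\lambda$ is the range of a projection commuting with $\A$.
\end{lem}

\begin{proof}
We may assume $K_\lambda\ne\{0\}$. Take $\varphi$ from Lemma~\ref{cyclic} and let $A=\supp\varphi$. For a suitable finite measure $\nu$ on $A$, we define
\[\Pi\psi=\varphi\cdot\mathbb E_\nu(\psi/\varphi\mid\Sigma)\ \text{ on }A,\qquad\Pi\psi=0\ \text{ outside }A,\]
where $\mathbb E_\nu(\,\cdot\mid\Sigma)$ is the conditional expectation with respect to the trace of $\Sigma$ on $A$.

If $p<\infty$, let $d\nu=|\varphi|^p\,d\mu$. Jensen's inequality gives $\|\Pi\psi\|_p\le\|\psi\|_p$.

If $p=\infty$, let $g$ be the essential infimum of the bounded $\Sigma$-measurable majorants of $|\varphi|$. Replacing $\varphi$ by $\varphi/g$ on $A$, we may assume $g=\chi_A$. Then $|\varphi|\le1$. Moreover, $D=\{|\varphi|>1/2\}$ meets every non-null $\Sigma$-measurable subset of $A$ in a non-null set, since otherwise $g$ could be halved on that subset. Let $\nu$ be a finite measure equivalent to $\mu|_D$. Then $\nu$ and $\mu$ have the same null sets among the $\Sigma$-measurable subsets of $A$. So $\Pi$ is well defined, and $\|\Pi\psi\|_\infty\le2\|\psi\|_\infty$.

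In both cases, Lemma~\ref{cyclic} shows that $\Pi$ takes values in $K_\lambda$ and is the identity on $K_\lambda$. It commutes with $\A$ because conditional expectation does.
\end{proof}

\begin{proof}[Proof of Theorem GH]
Suppose that $T$ has the shadowing property. By Lemma~\ref{proj}, we may apply Lemma~\ref{mono}. Let $U\in GL(K_1)$ be the operator it provides, and let $\varphi$ be given by Lemma~\ref{cyclic} for $\lambda=1$. Then $U\varphi=u\varphi$ for some $\Sigma$-measurable $u$.

Let $\psi=h\varphi\in K_1$, with $h$ $\Sigma$-measurable, and let $B_m=\{|h|\le m\}$. Since $U$ commutes with $\A$,
\[\chi_{B_m}U\psi=U(\chi_{B_m}h\varphi)=\chi_{B_m}hu\varphi=\chi_{B_m}u\psi.\]
So $U$ is multiplication by $u$. Testing on the functions $\chi_B\varphi$, $B\in\Sigma$, shows that $|u|$ is bounded above and bounded away from zero a.e.\ on $\supp\varphi$. Hence $u=e^g$ there, for some bounded $\Sigma$-measurable $g$. Multiplication by $e^{sg}$, $0\le s\le1$, is a path from $I$ to $U$ in $GL(K_1)$. By Lemma~\ref{mono}, $T$ is generalized hyperbolic. The converse holds for all operators.
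\end{proof}

\subsection{Proof of Theorem SC}

For an operator $T$ on $\X$ and $n\in\N$, define
\[|x|_n=\inf_{y\in\X}\big(\|y\|+\|T^nx-T^{2n}y\|\big),\qquad d_n(T)=\sup_{\|x\|\le1}|x|_n.\]
Note that $|\cdot|_n$ is a continuous seminorm. Writing $T^nx=T^{2n}y+(T^nx-T^{2n}y)$, we see that every $\xi\in\X^*$ satisfies
\begin{equation}\label{dual}
\|\xi\circ T^n\|\le d_n(T)\max\{\|\xi\|,\|\xi\circ T^{2n}\|\}.
\end{equation}

\begin{lem}\label{dn}
If $T$ is generalized hyperbolic, then $d_n(T)\to0$. If $d_n(T)<1$ for some $n$, then $T$ has the shadowing property.
\end{lem}

\begin{proof}
Let $x=x'+z$ with $x'\in M$ and $z\in N$. The choice $y=S^nz$ gives $|x|_n\le\|S^nz\|+\|T^nx'\|$, which proves the first statement.

If $\lambda-T$ is not surjective for some $\lambda\in\T$, then its adjoint is not bounded below. So there are unit functionals $\xi_j$ with $\|\xi_j\circ T-\lambda\xi_j\|\to0$. Then $\|\xi_j\circ T^m\|\to1$ for each $m$, and \eqref{dual} gives $d_n(T)\ge1$ for all $n$.
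\end{proof}

Let $d_{n,p}$ denote $d_n(T_f)$ computed on $L^p(X)$. Let $\theta_n$ be the infimum of the numbers $\theta>0$ for which the inequality in Theorem SC(2) can be satisfied for every $B$.

\begin{lem}\label{compare}
For $1\le p<\infty$ and $n\in\N$,
\[\theta_n\le2^{p+1}d_{n,p}^{\,p},\qquad d_{n,1}\le\theta_n,\qquad d_{n,p}\le16\,\theta_n^{1/p}.\]
\end{lem}

\begin{proof}
Let $d>d_{n,p}$ and $0<\mu(B)<\infty$; for other sets $B$ one can take $C=\emptyset$. There is $\eta\in L^p(X)$ such that $\eta$ and $\chi_B\circ f^n-\eta\circ f^{2n}$ both have norm at most $d\mu(B)^{1/p}$. Let $C=\{|\eta|>1/2\}$. On $f^{-n}(B)\sd f^{-2n}(C)$ we have $|\chi_B\circ f^n-\eta\circ f^{2n}|\ge1/2$. Chebyshev's inequality, applied twice, gives the first estimate.

Now let $\theta>\theta_n$, and let $\varphi=\sum_ka_k\chi_{B_k}$ be a finite sum with $\mu(B_k)<\infty$. Choose $C_k$ so that $\mu(C_k)+\mu(D_k)\le\theta\mu(B_k)$, where $D_k=f^{-n}(B_k)\sd f^{-2n}(C_k)$. Taking $y=\sum_ka_k\chi_{C_k}$ in the definition of $|\varphi|_n$, we get
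\begin{equation}\label{simple}
|\varphi|_n\le\Big\|\sum_k|a_k|\chi_{C_k}\Big\|_p+\Big\|\sum_k|a_k|\chi_{D_k}\Big\|_p.
\end{equation}
If $p=1$ and the $B_k$ are disjoint, the right side is at most $\theta\|\varphi\|_1$. The second estimate follows by density.

For the third, take $a_k=2^k$ and allow the $B_k$ to overlap. By binary expansion, such functions $\varphi$ are dense in the positive cone of $L^p(X)$. They satisfy $\sum_k2^{kp}\mu(B_k)\le\|\varphi\|_p^p$. A finite sum of distinct powers of $2$ is at most twice its largest term, so
\[\Big\|\sum_k2^k\chi_{C_k}\Big\|_p^p\le2^p\sum_k2^{kp}\mu(C_k)\le2^p\theta\|\varphi\|_p^p,\]
and likewise for the $D_k$. By \eqref{simple}, $|\varphi|_n\le4\theta^{1/p}\|\varphi\|_p$ for all $\varphi\ge0$. A general $\varphi$ is a combination, with unimodular coefficients, of four non-negative functions of norm at most $\|\varphi\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem SC]
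If (1) holds, then $d_{n,p}\to0$ by Theorem GH and Lemma~\ref{dn}. By Lemma~\ref{compare}, $\theta_n\to0$, which gives (2).

If (2) holds, then $d_{n,1}<1$ for some $n$. By Lemma~\ref{dn}, $T_f$ has the shadowing property on $L^1(X)$. The previous paragraph, with $p=1$, gives $\theta_m\to0$. Hence $d_{m,p}\to0$, and Lemma~\ref{dn} yields (1).
\end{proof}

\subsection{Proofs of Theorem RN and Corollary CS}

\begin{proof}[Proof of Theorem RN]
We already know that (3) implies (1).

$(1)\Rightarrow(2)$. By Theorem GH and Lemma~\ref{dn}, there is $n$ with $d_n(T)<1/2$. Suppose that $B=\{\min\{J_n,J_{-n}\}>1/2\}$ has positive measure. Take a nonzero functional $\xi$ vanishing on $L^p(X\setminus B)$. For $m=\pm n$ and $\varphi\in L^p(X)$, \eqref{J} gives
\[\|\chi_BT^m\varphi\|_p^p\le2\int_X|T^m\varphi|^pJ_{-m}\,d\mu=2\|\varphi\|_p^p.\]
Hence $\|\xi\circ T^{\pm n}\|\le2\|\xi\|$. Applying \eqref{dual} to $\xi\circ T^{-n}$, we obtain $\|\xi\|\le2d_n(T)\|\xi\|<\|\xi\|$, a contradiction.

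\medskip
$(2)\Rightarrow(3)$. Choose $0<\theta<1$ so that the sets $A_+=\{J_n\le\theta\}$ and $A_-=\{J_{-n}\le\theta\}$ cover $X$ up to a null set. For a.e.\ $x\in A_+$, \eqref{J} gives $J_{-n}(f^{-n}(x))=1/J_n(x)>\theta$, and therefore $f^{-n}(x)\in A_+$. So $T^n$ maps $L^p(A_+)$ into itself, with norm at most $\theta^{1/p}$. In the same way, $T^{-n}$ maps $L^p(A_-)$ into itself, with norm at most $\theta^{1/p}$. Hence there are $c>0$ and $t<1$ with
\begin{equation}\label{decay}
\|T^{\pm m}\varphi\|_p\le ct^m\|\varphi\|_p\qquad\text{for }\varphi\in L^p(A_\pm),\ m\ge0.
\end{equation}

Let $A=\bigcup_{j\ge0}f^{-j}(A_+)$. Then $f^{-1}(A)\subseteq A$ and $f(X\setminus A)\subseteq X\setminus A$. So $T$ preserves $M=L^p(A)$ and $T^{-1}$ preserves $N=L^p(X\setminus A)$. Since $N\subseteq L^p(A_-)$, \eqref{decay} gives $r(T^{-1}|_N)\le t$.

Up to a null set, $A$ is the union of the sets $f^{-j}(A_+)$ with $0\le j<n$. So each $\varphi\in M$ is a sum of $n$ functions $\varphi_j\in L^p(f^{-j}(A_+))$ with $\|\varphi_j\|_p\le\|\varphi\|_p$. We have $T^m\varphi=\sum_jT^{m+j}(T^{-j}\varphi_j)$ and $T^{-j}\varphi_j\in L^p(A_+)$. By \eqref{decay}, $r(T|_M)\le t$.
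\end{proof}

\begin{proof}[Proof of Corollary CS]
Let $A$ be as in Theorem RN.

(1) The set $A\setminus f^{-1}(A)$ is wandering, hence null. So $M$ and $N$ are invariant under both $T$ and $T^{-1}$.

(2) Let $\mu(B)<\infty$. If $B\subseteq A$, then $\mu(f^{-m}(B))=\|T_f^m\chi_B\|_p^p$ decays exponentially as $m\to\infty$. If $B\subseteq X\setminus A$, the same is true of $\mu(f^m(B))$. By the Borel--Cantelli lemma, almost every point visits $B$ only finitely often, under $f$ or under $f^{-1}$ respectively. So the conservative part is null, and $X$ is the orbit of a wandering set $W$.

Split $W$ into countably many sets $W_j$ of finite measure, each contained in $A$ or in $X\setminus A$. Choose $k_j\in\Z$ with $\mu(f^{k_j}(W_j))\le2^{-j}$. Then $\bigcup_jf^{k_j}(W_j)$ is a generating wandering set of finite measure.
\end{proof}

\subsection{Proof of Theorem BS}

The first two statements follow from Lemma~\ref{mono} with $\A=\emptyset$. Indeed, (a) or pseudo-hyperbolicity makes each $K_\lambda$ complemented, and (b) makes the open set $GL(K_1)$ path connected.

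For the converse we build operators with prescribed eigenspaces. The idea of encoding a surjection without right inverse in an invertible operator comes from \cite{MNST,Pituk}. Here the surjection is allowed to depend on $\lambda$.

\begin{lem}\label{model}
Let $Y,Z$ be Banach spaces, let $1\le p\le\infty$, and let $Q(\lambda)=\sum_{|j|\le m}\lambda^jQ_j$ with $Q_j\in L(Y,Z)$. There are a space $\X_0$ isomorphic to $\ell^p(Z)\oplus\ell^p(Y)$, an operator $T\in GL(\X_0)$ and an operator $\Gamma\in L(\X_0,Y)$ such that, for every $\lambda\in\T$:
\begin{enumerate}
\item $\lambda-T$ is surjective if and only if $Q(\lambda)$ is, and likewise for right invertibility;
\item $\Gamma$ maps $K_\lambda$ isomorphically onto $\ker Q(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\X_0=\mathcal U\oplus\mathcal V$, where
\[\mathcal U=\{u\in Z^{\Z}:(2^{|n|}\|u_n\|)_n\in\ell^p\},\qquad\mathcal V=\{v\in Y^{\Z}:(2^{-|n|}\|v_n\|)_n\in\ell^p\},\]
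with the natural norms. The shift $(\sigma u)_n=u_{n+1}$ is invertible on both spaces. Let $e_0z\in\mathcal U$ have $z$ in position $0$ and zeros elsewhere. Define
\[T(u,v)=\Big(\sigma u+e_0\sum_{|j|\le m}Q_jv_j,\ \sigma v\Big),\qquad\Gamma(u,v)=v_0.\]
The operator $T$ is triangular with invertible diagonal, so it is invertible. Fix $\lambda\in\T$.

For $h\in\mathcal V$, let $H_\lambda h$ be the solution $v$ of the recurrence $\lambda v_n-v_{n+1}=h_n$ with $v_0=0$. Then $\|v_n\|\le\sum_j\|h_j\|$, with $j$ running between $0$ and $n$. For these $j$ we have $2^{-|n|}=2^{-|n-j|}2^{-|j|}$, so $H_\lambda$ is bounded on $\mathcal V$ by Young's inequality. The general solution of $(\lambda-\sigma)v=h$ is $v=H_\lambda h+(\lambda^ny)_n$, where $y=v_0\in Y$ is arbitrary.

On $\mathcal U$, the operator $\lambda-\sigma$ is injective, and $\gamma_\lambda(g)=\sum_n\lambda^{-n}g_n$ vanishes on its range. Conversely, if $\gamma_\lambda(g)=0$, then
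\[u_n=\sum_{j\ge n}\lambda^{n-1-j}g_j=-\sum_{j<n}\lambda^{n-1-j}g_j\]
solves $(\lambda-\sigma)u=g$. Using the first sum for $n\ge0$ and the second for $n<0$, Young's inequality shows that $u\in\mathcal U$ and that $u$ depends boundedly on $g$.

Consequently, the solutions of $(\lambda-T)(u,v)=(g,h)$ correspond bijectively, through $y=\Gamma(u,v)$, to the solutions of
\[Q(\lambda)y=-\gamma_\lambda(g)-\sum_{|j|\le m}Q_j(H_\lambda h)_j.\]
The pair $(u,v)$ depends linearly and boundedly on $(g,h,y)$. For $(g,h)=(-e_0z,0)$, the right side equals $z$. Both assertions follow.
\end{proof}

\begin{lem}\label{extend}
Let $\X=\X_0\oplus\X_1$. If $T\in GL(\X_0)$ has the shadowing property and is not generalized hyperbolic, then the same is true of $T\oplus\frac12I\in GL(\X)$. If $T$ is pseudo-hyperbolic, so is $T\oplus\frac12I$.
\end{lem}

\begin{proof}
For $\lambda\in\T$, the second summand affects neither the surjectivity, nor the right invertibility, nor the kernel of $\lambda-T$. Now apply Theorem KB.
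\end{proof}

\begin{proof}[Proof of the converse in Theorem BS]
Let $\X$ be isomorphic to $\ell^p(\X)$.

Suppose that (a) fails. Apply Lemma~\ref{model} with $Y=Z=\X$, taking for $Q$ a constant surjection without right inverse. Then $\X_0$ is isomorphic to $\X$, the operator $T$ has the shadowing property, and $K_1$ is not complemented. By Theorem KB, $T$ is not generalized hyperbolic.

Suppose that (b) fails. Let $E$ be complemented in $\X$, and let $U\in GL(E)$ lie outside the component of $I$. Put $Z=\ell^p(E)$ and $Y=E\oplus Z$, with coordinate projections $\pi_E$ and $\pi_Z$. We first join $U\oplus I_Z$ to the identity, by the infinite repetition argument familiar from Kuiper's theorem \cite{Kui}. If $O_s$ is the rotation matrix of angle $s$ acting on $E\oplus E$, then
\[(U\oplus I)\,O_s\,(U^{-1}\oplus I)\,O_s^{-1},\qquad0\le s\le\pi/2,\]
joins $I$ to $U\oplus U^{-1}$. Use this path simultaneously in all the blocks of each factor of
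\[U\oplus I_Z=\big((U\oplus U^{-1})\oplus(U\oplus U^{-1})\oplus\cdots\big)\big(I\oplus(U\oplus U^{-1})\oplus\cdots\big).\]
We obtain a continuous $V:[0,2\pi]\to GL(Y)$ with $V(0)=I$ and $V(2\pi)=U\oplus I_Z$.

The formulas $\widetilde Q(e^{is})=\pi_ZV(s)^{-1}$ and $R(e^{is})=V(s)|_Z$ define continuous functions on $\T$, and $\widetilde Q(\lambda)R(\lambda)=I_Z$. Approximate $\widetilde Q$ uniformly by a trigonometric polynomial $Q$, so closely that $Q(\lambda)R(\lambda)$ is invertible for all $\lambda\in\T$. Then $Q(\lambda)$ is right invertible and
\begin{equation}\label{compl}
Y=\ker Q(e^{is})\oplus V(s)(Z).
\end{equation}
The operator $T$ given by Lemma~\ref{model} is therefore pseudo-hyperbolic.

Assume that its kernel bundle is trivial, as witnessed by $k:\T\to L(F,\X_0)$. The surjection $\pi_EV(s)^{-1}:Y\to E$ has kernel $V(s)(Z)$. By \eqref{compl} and Lemma~\ref{model}(2),
\[W(s)=\pi_EV(s)^{-1}\,\Gamma\,k(e^{is})\]
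is a continuous family of isomorphisms from $F$ onto $E$. Moreover, $W(2\pi)=U^{-1}W(0)$. Then $W(0)W(s)^{-1}$ joins $I$ to $U$ in $GL(E)$, a contradiction. By Theorem KB, $T$ is not generalized hyperbolic.

Finally, $\X_0$ is isomorphic to $\ell^p(E)$, which is complemented in $\ell^p(\X)$. Lemma~\ref{extend} transfers the example to $\X$.
\end{proof}

\subsection{Proofs of Corollaries LP and PH}

\begin{proof}[Proof of Corollary LP]
A Hilbert space satisfies (a). It also satisfies (b): by polar decomposition and the spectral theorem, every invertible operator on a Hilbert space is a product of two exponentials. The space $\ell^1$ satisfies (a) by its lifting property. It satisfies (b) by Theorem~\ref{facts}(1) and the connectedness of $GL(\C^n)$. Theorem BS gives the first statement and $(3)\Rightarrow(1)$. Clearly (1) implies (2).

Suppose that (3) fails. Then $L^p(X)$ has a complemented subspace isomorphic to $\X$, where $\X=\ell^p$ if $p>1$ and $\X=L^1[0,1]$ if $p=1$. In both cases $\X$ is isomorphic to $\ell^p(\X)$. By Theorem BS and Lemma~\ref{extend}, it suffices to show that $\X$ fails (a).

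For $p=1$, compose a surjection $L^1[0,1]\to\ell^1$ with a surjection $\ell^1\to L^1[0,1]$. A right inverse would embed $L^1[0,1]$ in $\ell^1$, which the Schur property forbids.

For $p>1$, let $q$ be the conjugate exponent. By Theorem~\ref{facts}(2), there is an isomorphic embedding $\iota:\ell^q\to\ell^q$ with uncomplemented range. Its adjoint is a surjective operator on $\ell^p$. If $\iota^*R=I$, then $R^*\iota^{**}=I$. Since $\ell^q$ is a dual space, there is a projection $\pi$ from its bidual onto it. Then $\pi R^*|_{\ell^q}$ is a left inverse of $\iota$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary PH]
The space $\ell^p$ satisfies (b) by Theorem~\ref{facts}(1). The space $L^p[0,1]$ is isomorphic to its own $\ell^p$-sum and contains a complemented copy of $E=\ell^p\oplus\ell^2$. By Theorem BS, it remains to see that $GL(E)$ is disconnected. We recall Douady's argument \cite{Dou}.

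By Pitt's theorem, every operator on $\ell^p$ which factors through $\ell^2$ is compact. Hence the $\ell^p$-corner of an invertible operator on $E$ is invertible modulo compact operators, and its Fredholm index is locally constant on $GL(E)$. This index is $0$ for the identity and $1$ for the invertible operator
\[(x,y)\mapsto\big((x_2,x_3,\dots),(x_1,y_1,y_2,\dots)\big).\qedhere\]
\end{proof}

\section{Open Questions}

Theorem BS reduces the comparison of the two notions, on spaces isomorphic to their own $\ell^p$-sum, to a question of Banach space geometry.

\begin{prob}
Let $\X\neq\{0\}$ be separable and isomorphic to $\ell^p(\X)$ for some $p$. If $\X$ satisfies (a) and (b), must it be isomorphic to $\ell^1$ or $\ell^2$?
\end{prob}

Corollary PH does not cover $L^1[0,1]$.

\begin{prob}
Is every pseudo-hyperbolic operator on $L^1[0,1]$ generalized hyperbolic?
\end{prob}

The operator of Example~\ref{orlicz} has a constant weight different from $1$.

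\begin{prob}
On which rearrangement invariant spaces are shadowing and generalized hyperbolicity equivalent for all unweighted composition operators?
\end{prob}

\end{document}
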